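\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title[Paving with four blocks]{Paving Hermitian matrices with four blocks via polar differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Hermitian matrix with zero diagonal has a paving into four blocks that reduces its norm by a universal factor. The best previous bound was sixteen blocks, and two blocks are known to be insufficient. For arbitrary complex matrices with zero diagonal we show that six blocks suffice. The proof conjugates compressions and derivatives by M\"obius transforms. A commutation relation between compressions reduces the control of both ends of the spectrum to a one-sided problem, which we solve by a barrier argument with polar derivatives.
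\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The number of blocks in Anderson's paving problem}

For an $n\times n$ matrix $A$ and $S\subset[n]:=\{1,\dots,n\}$, let $A_S$ be the principal submatrix with rows and columns in $S$. A class of matrices is \emph{$r$-pavable} if there is an $\varepsilon>0$ such that every $A$ in the class, of any size $n$, admits a partition $[n]=S_1\sqcup\dots\sqcup S_r$ with
\[
\|A_{S_k}\|\le(1-\varepsilon)\|A\|\qquad\text{for }k=1,\dots,r.
\]
Empty blocks are allowed. Anderson \cite{And79} showed that the Kadison--Singer problem amounts to asking whether Hermitian matrices with zero diagonal are $r$-pavable for some $r$. Marcus, Spielman and Srivastava \cite{MSS15} proved that they are. This leaves the problem of finding the least such $r$, which we call $r_{\mathrm h}$. We write $r_{\cc}$ for the corresponding number for all complex matrices with zero diagonal.

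Casazza, Edidin, Kalra and Paulsen \cite{CEKP07} proved that $r_{\mathrm h}\ge3$, and Weiss and Zarikian \cite{WZ10} studied three blocks in small dimensions. The estimates of \cite{MSS15} give $r_{\mathrm h}\le144$. Leake and Ravichandran \cite{LR20} obtained $r_{\mathrm h}\le16$ and raised the problem of finding the optimal value. For general matrices, Ravichandran and Srivastava \cite{RS21} found pavings of norm at most $12\sqrt{2/r}\,\|A\|$, so $r_\cc\le289$. These are the best bounds we know of. The recent algorithmic proofs of the Kadison--Singer theorem \cite{EJ26,JSS26,Kat26} are aimed at a different question, that of finding partitions efficiently.

The numbers $144$ and $16$ are squares because interlacing families control only one end of the spectrum. One paves $A$ and $-A$ separately and takes the common refinement.

\subsection{Our contribution}

We treat both ends of the spectrum at once.

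\begin{theorem}[Paving with four and six blocks]\label{thm:main}
There is an absolute constant $\varepsilon>0$ with the following property. For every complex $n\times n$ matrix $A$ with zero diagonal, there is a partition of $[n]$ into six sets $S_k$ such that
\[
\|A_{S_k}\|\le(1-\varepsilon)\|A\|\qquad\text{for all }k.
\]
If $A$ is Hermitian, four sets suffice.
\end{theorem}

Thus $r_{\mathrm h}\in\{3,4\}$ and $3\le r_\cc\le6$. In the Hermitian case this falls one step short of the exact value: we do not decide whether three blocks suffice. Our $\varepsilon$ is effective but very small.

Our use of polar derivatives draws on the work of Perales and Yang \cite{PY25} on repeated polar differentiation. They view the polar derivative as the ordinary derivative conjugated by a M\"obius transform. They model its limit by a compression conjugated in the same way, which is a Schur complement, and they use the fact that these operations commute. Similar identities hold for coordinate compressions of a finite matrix.

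Our first step reduces the problem to one about positive matrices. For $t\in(0,1]$ consider the M\"obius transform
\[
T_t(z):=\frac{(1+t)^2-1}{(1+t)^2-z}.
\]
It is increasing and convex on $[0,1]$, maps this interval into itself, and fixes $1$. If $C$ is a contraction and $t$ is small, $T_t(C^*C)$ detects the vectors whose norm is almost preserved by $C$.

\begin{theorem}\label{thm:extremal}
Let $U$ be an $n\times n$ unitary matrix with zero diagonal and let $t\in(0,1]$. There is a partition of $[n]$ into three sets such that, for each set $S$ of the partition,
\[
\big(T_t(U_S^*U_S)\big)_{ii}\le\tfrac13+C_0\sqrt t\qquad\text{for all }i\in S.
\]
Here $C_0$ is an absolute constant. If $U$ is Hermitian, two sets suffice.
\end{theorem}

It remains to cut each of these positive matrices in two. Bownik, Casazza, Marcus and Speegle \cite{BCMS19} showed that this is possible when the diagonal is bounded by a constant less than $1/4$; see also \cite{LR20}. We need a threshold strictly above $1/3$. Polar derivatives provide one.

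\begin{theorem}\label{thm:two}
There are absolute constants $\alpha_0>1/3$ and $c\in(0,1)$ with the following property. If $K$ is an $n\times n$ matrix with $0\preceq K\preceq1$ and $K_{ii}\le\alpha_0$ for all $i$, then there is a set $S\subset[n]$ with
\[
\|K_S\|\le1-c\qquad\text{and}\qquad\|K_{[n]\setminus S}\|\le1-c.
\]
\end{theorem}

\begin{remark}
The partition in Theorem \ref{thm:extremal} maximizes a product of determinants. Testing an extremal partition by moving one index is a device used by Berman, Halpern, Kaftal and Weiss \cite{BHKW88} for matrices with nonnegative entries. Maximizing determinants is also classical, see \cite{GT01}.

The proof of Theorem \ref{thm:two} follows the scheme of \cite{MSS15}, which combines an interlacing family with an invariant checked two variables at a time. We use the expected characteristic polynomial of \cite{LR20} and, like \cite{BCMS19}, we exploit that it comes from a polynomial of degree two in each variable. The invariants and the passage through an intermediate polar derivative are what take us beyond those works.
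\end{remark}

\subsection{Application and examples}

Since $\varepsilon$ does not depend on $n$, K\"onig's lemma extends Theorem \ref{thm:main} to bounded operators on $\ell^2(\mathbb Z)$. For instance, let $F$ be a subset of the circle with normalized measure $1/2$. Multiplication by $2\cdot\mathbf 1_F-1$ has zero diagonal in the Fourier basis. Hence $\mathbb Z$ is a union of four sets such that every $f\in L^2$ with spectrum in one of them satisfies
\[
\tfrac\varepsilon2\,\|f\|^2\le\int_F|f|^2\le\big(1-\tfrac\varepsilon2\big)\|f\|^2 .
\]

A paving with four blocks is the result of two successive averagings $A\mapsto\frac12(A+DAD)$ with diagonal sign matrices $D$. So the least number of such averagings that reduces the norm of every Hermitian matrix with zero diagonal by a universal factor is exactly two.\\

\textbf{Organization of the paper.} Section \ref{sec:prelim} collects the facts we need about polar compressions, stable polynomials and interlacing. Theorem \ref{thm:extremal} is proved in Section \ref{sec:extremal} and Theorem \ref{thm:two} in Section \ref{sec:two}; these two sections are independent. We combine them in Section \ref{sec:main}. Section \ref{sec:examples} contains two examples.

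%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{M\"obius transforms and polar compressions}

We identify scalars with multiples of the identity and write $\preceq$ for the positive semidefinite order. The determinant of an empty matrix is $1$. If $M\succ0$ and $V$ is an isometry, then
\begin{equation}\label{eq:inverse}
(V^*MV)^{-1}\preceq V^*M^{-1}V.
\end{equation}
This follows from $\ip{M^{-1}p}{p}=\max_v\big(2\operatorname{Re}\ip{p}{v}-\ip{Mv}{v}\big)$.

\begin{definition}[Polar compression]
Let $H$ be Hermitian, let $y>\|H\|$, and put $T(z)=1/(y-z)$. The polar compression of $H$ to an index set $X$ is
\[
H^y_X:=T^{-1}\big(T(H)_X\big).
\]
\end{definition}

By the block inversion formula, $y-H^y_X$ is the Schur complement of $y-H$ obtained by eliminating the indices outside $X$. This is the operator model of \cite[Section 5]{PY25}. The next lemma is the matrix identity behind the commutation relation proved there.

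\begin{lemma}\label{lem:commute}
If the index set is partitioned as $I\sqcup X\sqcup Y$, then
\[
(H_{I\cup X})^y_I=(H^y_{I\cup Y})_I .
\]
\end{lemma}

\begin{proof}
Both sides equal $H_I+B^*(y-H_X)^{-1}B$, where $B$ is the block of $H$ with rows in $X$ and columns in $I$.
\end{proof}

When $H^2=1$ we have $T(H)=(y+H)/(y^2-1)$. In this case a polar compression is a M\"obius transform of the ordinary one:
\begin{equation}\label{eq:symmetry}
y-H^y_X=(y^2-1)(y+H_X)^{-1}.
\end{equation}

\subsection{Stable polynomials and polar derivatives}

A polynomial with real coefficients is \emph{real stable} if it does not vanish when all its variables lie in the open upper half-plane. In one variable this means that all its roots are real. If $G$ is Hermitian and $Z=\diag(z_1,\dots,z_n)$, then $\det(Z+G)$ is real stable.

For $f$ of formal degree $m$ and $b\in\rr$, the polar derivative
\[
D_bf(z):=mf(z)-(z-b)f'(z)
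\]
has formal degree $m-1$. We also put $D_\infty f:=f'$.

\begin{lemma}\label{lem:stable}
For $b\in\rr\cup\{\infty\}$, applying $D_b$ in one variable of a real stable polynomial gives a real stable polynomial or zero.
\end{lemma}

\begin{proof}
For $b=\infty$ this is a standard consequence of the Gauss--Lucas theorem. For finite $b$, the map $z\mapsto b-1/z$ is an automorphism of the upper half-plane, and
\[
\partial_z\big[z^mf(b-1/z)\big]=z^{m-1}(D_bf)(b-1/z).\qedhere
\]
\end{proof}

We use the following form of the Helton--Vinnikov theorem \cite{HV07}.

\begin{theorem}[{\cite[Corollary 6.7]{BB10}}]\label{thm:HV}
A real stable polynomial $p(u,v)$ of total degree $m$ can be written as $\pm\det(uA+vB+C)$, where $A,B,C$ are real symmetric $m\times m$ matrices and $A,B\succeq0$.
\end{theorem}

\subsection{Interlacing}

The method of interlacing families enters only through the next statement.

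\begin{theorem}[{\cite[Section 2]{LR20}, after \cite{MSS15}}]\label{thm:interlacing}
For a Hermitian $n\times n$ matrix $K$, the polynomial
\[
\sum_{S\subset[n]}\det(x-K_S)\det(x-K_{[n]\setminus S})
\]
has only real roots. For some $S$, all eigenvalues of $K_S$ and of $K_{[n]\setminus S}$ are at most its largest root.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal partitions}\label{sec:extremal}

Throughout this section $U$ is unitary with zero diagonal, and
\[
y:=1+t,\qquad d:=y^2-1\ge2t,\qquad
H:=\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\qquad
J:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\in M_2(\cc).
\]
The matrix $H$ is indexed by $[n]\times\{1,2\}$ and satisfies $H^2=1$. For $S\subset[n]$ we abbreviate $H_{S\times\{1,2\}}$ to $H_S$, and we put $\Delta(S):=\det(y-H_S)>0$.

\subsection{The resolvent at one index}

\begin{notation}
Fix $i\in[n]$ and let $I=\{i\}\times\{1,2\}$. For $S\subset[n]\setminus\{i\}$ define
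\[
\bar S:=[n]\setminus(S\cup\{i\}),\qquad
\Gamma(S):=\big((y-H_{S\cup\{i\}})^{-1}\big)_I\in M_2(\cc).
\]
A unit vector $p\in\cc^2$ is \textbf{balanced} if $\ip{Jp}{p}=0$, that is, if its two coordinates have the same modulus.
\end{notation}

We have $H_I=0$ because $U_{ii}=0$. The Schur determinant formula and \eqref{eq:inverse} give
\begin{equation}\label{eq:basic}
\det\Gamma(S)=\frac{\Delta(S)}{\Delta(S\cup\{i\})},\qquad
\frac1y\preceq\Gamma(S)\preceq\Gamma(S')\preceq\frac1t\quad\text{for }S\subset S'.
\end{equation}
The commutation relation links $S$ with $\bar S$.

\begin{lemma}\label{lem:duality}
We have $\Gamma(S)^{-1}=d\,J\,\Gamma(\bar S)\,J$.
\end{lemma}

\begin{proof}
By definition $\Gamma(S)^{-1}=y-(H_{S\cup\{i\}})^y_I$. By Lemma \ref{lem:commute} and \eqref{eq:symmetry}, this equals $d\,\big((y+H_{\bar S\cup\{i\}})^{-1}\big)_I$. Changing the sign of the coordinates in $[n]\times\{2\}$ turns $H$ into $-H$, and it acts on $I$ as $J$.
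\end{proof}

The next lemma is the source of the constant $1/3$.

\begin{lemma}\label{lem:third}
If $d\det\Gamma(S)\le1$, then $t\ip{\Gamma(S)p}{p}\le\frac13+t$ for every balanced vector $p$.
\end{lemma}

\begin{proof}
Let $B_S$ be the block of $H$ with rows in $S\times\{1,2\}$ and columns in $I$. Write $1-H=V^*V$, and let $V_S$ and $V_I$ consist of the corresponding columns of $V$. Then $V_I$ is an isometry, $B_S=-V_S^*V_I$, and $y-H_S=t+V_S^*V_S$. By \eqref{eq:inverse},
\begin{align*}
\Gamma(S)^{-1}-t&=1-V_I^*V_S(t+V_S^*V_S)^{-1}V_S^*V_I\\
&=t\,V_I^*(t+V_SV_S^*)^{-1}V_I\ \succeq\ t\,(t+B_S^*B_S)^{-1}.
\end{align*}
Thus $t\,\Gamma(S)\preceq\psi(t+B_S^*B_S)$, where $\psi(x)=x/(1+x)$. Since $\psi$ is concave,
\[
t\ip{\Gamma(S)p}{p}\le\psi\big(t+\|B_Sp\|^2\big).
\]
The same bound holds for $\bar S$. As $H$ is unitary and $H_I=0$, we have $\|B_Sp\|^2+\|B_{\bar S}\,p\|^2=1$. Therefore
\begin{equation}\label{eq:min}
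t\min\big\{\ip{\Gamma(S)p}{p},\ip{\Gamma(\bar S)p}{p}\big\}\le\psi\big(t+\tfrac12\big)\le\tfrac13+t .
\end{equation}
Since $p$ is balanced, $(p,Jp)$ is an orthonormal basis of $\cc^2$. Cramer's rule in this basis and Lemma \ref{lem:duality} give
\[
\frac{\ip{\Gamma(S)p}{p}}{\det\Gamma(S)}=\ip{\Gamma(S)^{-1}Jp}{Jp}=d\,\ip{\Gamma(\bar S)p}{p}.
\]
By the hypothesis, the minimum in \eqref{eq:min} is attained by its first term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extremal}}

Let $m=2$ if $U$ is Hermitian and $m=3$ otherwise. Choose a partition $[n]=S_1\sqcup\dots\sqcup S_m$ that maximizes $\prod_l\Delta(S_l)$. Fix an index $i$ and relabel so that $i\in S_1$. All implied constants below are absolute. We may assume that $t$ is small, since the entries to be bounded are at most $1$.

Put $\Gamma_l:=\Gamma(S_l\setminus\{i\})$. Let $\lambda_l\ge\nu_l$ be its eigenvalues, and let $p_l$ be a unit eigenvector for $\lambda_l$. The lower right block of $(y-H_{S_1})^{-1}$ is $y(y^2-U_{S_1}^*U_{S_1})^{-1}$. Hence
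\begin{equation}\label{eq:entry}
\big(T_t(U_{S_1}^*U_{S_1})\big)_{ii}=\frac dy\,(\Gamma_1)_{22}\le2t\,(\Gamma_1)_{22}.
\end{equation}
If $t\lambda_1<1/6$ we are done, so assume $t\lambda_1\ge1/6$.

Moving $i$ from $S_1$ to $S_l$ multiplies the product of the $\Delta$'s by $\det\Gamma_1/\det\Gamma_l$. By maximality,
\begin{equation}\label{eq:max}
\det\Gamma_1\le\det\Gamma_l\qquad\text{for all }l.
\end{equation}
The classes are disjoint, so Lemma \ref{lem:duality} and \eqref{eq:basic} give
\begin{equation}\label{eq:cross}
\Gamma_l^{-1}\succeq d\,J\Gamma_kJ\qquad\text{for }k\ne l.
\end{equation}
Taking determinants in \eqref{eq:cross} and using \eqref{eq:max}, we get $d\det\Gamma_1\le1$. So Lemma \ref{lem:third} applies to $\Gamma_1$, and moreover $t\nu_1\le t/\sqrt d\le\sqrt t$.

We claim that $p_1$ can be taken within distance $O(\sqrt t)$ of a balanced vector.

\textbf{Case 1: $U$ is Hermitian.} Then $\Gamma_1$ commutes with the exchange of the two coordinates, and we may take $p_1=(1,\pm1)/\sqrt2$.

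\textbf{Case 2: $m=3$.} For $l=2,3$, inequality \eqref{eq:cross} gives $1/\nu_l\ge d\lambda_1\ge1/3$. By \eqref{eq:max} and \eqref{eq:basic}, we also have $\lambda_l\nu_l\ge\lambda_1/y\ge1/(12t)$. Hence $t\lambda_l\ge1/36$ for all three values of $l$. Evaluating \eqref{eq:cross} at $p_l$ now yields
\[
|\ip{Jp_k}{p_l}|^2\le\frac1{d\lambda_k\lambda_l}\le648\,t\qquad\text{for }k\ne l.
\]
Thus $p_1$ and $p_3$ are both within $O(\sqrt t)$ of the complex line orthogonal to $Jp_2$. Consequently $p_3=\omega p_1+O(\sqrt t)$ with $|\omega|=1$. Since $\ip{Jp_1}{p_3}=O(\sqrt t)$, it follows that $\ip{Jp_1}{p_1}=O(\sqrt t)$. This proves the claim.

Because $\|t\Gamma_1\|\le1$, the claim and Lemma \ref{lem:third} give $t\lambda_1\le\frac13+O(\sqrt t)$. The claim also gives $|(p_1)_2|^2=\frac12+O(\sqrt t)$. Therefore
\[
2t\,(\Gamma_1)_{22}\le2t\lambda_1|(p_1)_2|^2+2t\nu_1\le\tfrac13+O(\sqrt t),
\]
and the theorem follows from \eqref{eq:entry}.\qed

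%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-block paving using polar differentiation}\label{sec:two}

Fix the constants
\[
\delta:=10^{-4},\quad \mu:=\tfrac12-\delta,\quad a:=\sqrt{2\mu},\quad
\kappa_1:=\tfrac32+14\delta,\quad \kappa_2:=\tfrac32-9\delta,\quad q:=\tfrac13+\tfrac{\delta^2}2 .
\]
Call a Hermitian matrix $G$ \emph{admissible} if $1+G\succ0$ and every diagonal entry of $(1+G)^{-1}$ is at most $q$. If $G$ is admissible, then so is $G+s$ for $s\ge0$. By \eqref{eq:inverse}, so is every principal submatrix of $G$. Theorem \ref{thm:two} will follow from the next statement.

\begin{proposition}\label{prop:positive}
If $G$ is an admissible $n\times n$ matrix, then
\[
\sum_{S\subset[n]}\det G_S\,\det G_{[n]\setminus S}>0 .
\]
\end{proposition}

\subsection{Three polar functionals}

\begin{notation}
For $f(z)=f_0+f_1z+f_2z^2$, define
\begin{align*}
Ef&:=f(1), & Rf&:=f_0+(1+\mu)f_1+2\mu f_2,\\
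Lf&:=f_1, & \Lambda f&:=f_0-af_1 .
\end{align*}
For polynomials in several variables, a subscript indicates the variable in which a functional acts.
\end{notation}

In formal degree two, $\frac12D_bD_{b'}f=f_0+\frac{b+b'}2f_1+bb'f_2$ for $b,b'\in\rr$. Hence
\[
E=\tfrac12D_1D_1,\qquad R=\tfrac12D_{b_+}D_{b_-},\qquad L=D_\infty D_0,
\]
where $b_\pm=1+\mu\pm\sqrt{1+\mu^2}$. By Lemma \ref{lem:stable}, each of $E$, $R$ and $L$ sends a real stable polynomial to a real stable polynomial or to zero. We will use two further expressions for $R$:
\begin{equation}\label{eq:R}
Rf=f(1)+\mu f'(1)-\tfrac12f''(1)=f(a)+\theta\,Lf,\qquad\theta:=1+\mu-a>0 .
\end{equation}

The sum in Proposition \ref{prop:positive} is the result of applying $L$ in every variable of $\det(Z+G)^2$. Admissibility describes what happens when $E$ is applied in all variables but one. We first replace $E$ by $R$, one variable at a time, and then replace $R$ by $L$. Each stage has its own invariant.

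\begin{definition}
Let $\Omega$ be the set of positive multiples of the polynomials
\[
\big(1+\xi_1(z-1)\big)\big(1+\xi_2(z-1)\big),\qquad\xi_1,\xi_2>0,
\]
for which $e_1:=\xi_1+\xi_2$ and $e_2:=\xi_1\xi_2$ satisfy $e_1<1$ and
\begin{align}
e_1-\kappa_1e_2&\le\mu,\label{eq:H1}\\
e_1-\kappa_2e_2&\le\tfrac12+\delta+\delta^2.\label{eq:H2}
\end{align}
Let $\Omega'$ be the set of real rooted quadratics $f$ with $f_2>0$, $f_1>0$ and $\Lambda f>0$.
\end{definition}

The parameters $\xi_k$ are the images of the roots under the M\"obius transform $z\mapsto1/(1-z)$. In particular, elements of $\Omega$ have a positive leading coefficient and two roots less than $1$.

\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item[(a)] If $e_2\ge0.088$, then \eqref{eq:H2} implies \eqref{eq:H1}.
\item[(b)] Elements of $\Omega$ satisfy $\xi_1,\xi_2\le\mu$ and $e_1\le\frac23+4\delta^2$.
\item[(c)] If $0<\xi\le q$, then $(1+\xi(z-1))^2\in\Omega$.
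\item[(d)] We have $\Omega\subset\Omega'$, and both roots of an element of $\Omega'$ are less than $-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In this case $(\kappa_1-\kappa_2)e_2=23\delta e_2>2\delta+\delta^2$.

(b) By \eqref{eq:H1}, $(1-\kappa_1\xi_1)(1-\kappa_1\xi_2)\ge1-\kappa_1\mu>0$. The two factors cannot both be negative, because $e_1<1$. So both are positive, and $\xi_1\le\xi_1+\xi_2(1-\kappa_1\xi_1)\le\mu$. The same holds for $\xi_2$.

Next put $\chi(x)=x-\kappa_2x^2/4$. Then $\frac14\le\chi'\le1$ on $[0,1]$, and $\chi(\frac23)=\frac12+\delta$. Since $e_2\le e_1^2/4$, inequality \eqref{eq:H2} gives $\chi(e_1)\le\chi(\frac23)+\delta^2$. This proves the bound on $e_1$.

(c) The functions $2\xi-\kappa_k\xi^2$ increase on $[0,q]$, so we may take $\xi=q$. Then \eqref{eq:H2} holds because $\chi(2q)\le\chi(\frac23)+\delta^2$, and \eqref{eq:H1} follows from (a).

(d) Up to a positive factor, an element of $\Omega$ has $f_2=e_2>0$, $f_1=e_1-2e_2>0$ and $f_0=1-e_1+e_2$. As $a<1-\delta$, it suffices to prove $f_0>(1-\delta)f_1$. This reads
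\[
(2-\delta)e_1<1+(3-2\delta)e_2 .
\]
Adding \eqref{eq:H1} and \eqref{eq:H2} with weights $0.38$ and $0.62$ gives
\[
e_1\le\tfrac12+0.24\,\delta+0.62\,\delta^2+\big(\tfrac32-0.26\,\delta\big)e_2 .
\]
Hence $(2-\delta)e_1\le1-0.02\,\delta+\delta^2+(3-2.02\,\delta+\delta^2)e_2$, which is enough.

Finally, an element of $\Omega'$ has positive coefficients. Its roots $-A_1,-A_2$ are therefore negative, and $1/A_1+1/A_2=f_1/f_0<1/a$.
\end{proof}

\subsection{From $E$ to $R$}

In the next two lemmas, $p(u,v)=\sum_{k,l=0}^2p_{kl}u^kv^l$ is real stable. We write $[v^2]p$ for the coefficient of $v^2$, which is a polynomial in $u$.

\begin{lemma}\label{lem:ER}
If $E_up$, $E_vp$ and $[v^2]p$ belong to $\Omega$, then $R_up\in\Omega$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a matrix model.} We have $p_{22}>0$, so Theorem \ref{thm:HV} applies with $m=4$. Comparing the terms of degree four gives $\det(uA+vB)=p_{22}u^2v^2$, with a plus sign. Thus $A+B\succ0$, and a congruence brings $A$ and $B$ to diagonal matrices with sum $1$. Each diagonal entry of $uA+vB$ must then be $u$ or $v$. Consequently
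\[
p(1+u,1+v)=p_{22}\det\big(\diag(u,u,v,v)+M\big)
\]
for a real symmetric matrix $M$.

The roots of $[v^2]p$ are less than $1$, so the upper left $2\times2$ block of $M$ is positive definite. The roots of $E_up$ are less than $1$, so the Schur complement of this block is positive definite too. Hence $M\succ0$. Normalize $p(1,1)=1$. After a rotation of the first two coordinates,
\[
p(1+u,1+v)=\det\big(1+\diag(u,u,v,v)M^{-1}\big),\qquad
M^{-1}=\begin{pmatrix}\xi_1&0&\sqrt{\xi_1}\,w_1^{\mathsf T}\\0&\xi_2&\sqrt{\xi_2}\,w_2^{\mathsf T}\\\sqrt{\xi_1}\,w_1&\sqrt{\xi_2}\,w_2&Y\end{pmatrix},
\]
with $w_1,w_2\in\rr^2$. Here $\xi_1,\xi_2$ are the parameters of $E_vp$, and the eigenvalues of $Y$ are the parameters of $E_up$. In the rest of the proof, $e_1=\operatorname{tr}Y$ and $e_2=\det Y$.

Let $W$ be the matrix with columns $w_1,w_2$. Positivity of $M^{-1}$ gives $Y-WW^{\mathsf T}\succ0$, so $(\det W)^2\le e_2$.

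\textbf{Step 2: the new coefficients.} For $X\subset\{1,2\}$ put $\varphi_X(v)=\det\big(1+v(Y-\sum_{k\in X}w_kw_k^{\mathsf T})\big)$. Expanding the determinant in $u$ and using \eqref{eq:R}, we find
\begin{equation}\label{eq:new}
(R_up)(1+v)=\varphi_\emptyset+\mu\xi_1\varphi_{\{1\}}+\mu\xi_2\varphi_{\{2\}}-\xi_1\xi_2\varphi_{\{1,2\}}
=:\zeta\,(1+e_1'v+e_2'v^2).
\end{equation}
Set
\[
g_1=\xi_1(\mu-\xi_2),\qquad g_2=\xi_2(\mu-\xi_1),\qquad h=\xi_1\xi_2 .
\]
These are nonnegative by Lemma \ref{lem:omega}(b), and
\[
1\le\zeta=1+g_1+g_2+h=1+\mu^2-(\mu-\xi_1)(\mu-\xi_2)\le\tfrac54 .
\]
The coefficients of $\varphi_{\{1,2\}}$ are positive and at most those of $\varphi_{\{1\}}$, and $\mu\xi_1\ge\xi_1\xi_2$. So \eqref{eq:new} gives
\begin{equation}\label{eq:lower}
e_k'\ge e_k/\zeta\ge\tfrac45e_k>0\qquad\text{for }k=1,2.
\end{equation}
Since $R_up$ is real rooted, its two parameters are real and positive. Taking traces and determinants of the $2\times2$ matrices in \eqref{eq:new}, we obtain
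\begin{align*}
\zeta(e_1-e_1')&=g_1\|w_1\|^2+g_2\|w_2\|^2,\\
\zeta(e_2-e_2')&=g_1\,w_1^{\mathsf T}(\adj Y)w_1+g_2\,w_2^{\mathsf T}(\adj Y)w_2+h(\det W)^2 .
\end{align*}
In particular $e_1'\le e_1<1$.

\textbf{Step 3: a monotonicity criterion.} Let $\kappa\in\{\kappa_1,\kappa_2\}$ and $Q=1-\kappa\adj Y$. The eigenvalues of $Y$ are at most $\mu$, so $Q\succ0$. Inequality \eqref{eq:H1} for $E_vp$ gives
\[
4g_1g_2=4h\big(\mu^2-\mu(\xi_1+\xi_2)+h\big)\ge4(1-\mu\kappa_1)h^2\ge(1-22\delta)h^2 .
\]
By the arithmetic--geometric mean inequality and Hadamard's inequality for $W^{\mathsf T}QW$,
\begin{align*}
\zeta\big[(e_1-\kappa e_2)-(e_1'-\kappa e_2')\big]
&=g_1\,w_1^{\mathsf T}Qw_1+g_2\,w_2^{\mathsf T}Qw_2-\kappa h(\det W)^2\\
&\ge h\,|\det W|\Big(\sqrt{(1-22\delta)\det Q}-\kappa\sqrt{e_2}\Big).
\end{align*}
As $\det Q=1-\kappa e_1+\kappa^2e_2$, we conclude that $e_1'-\kappa e_2'\le e_1-\kappa e_2$ whenever
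\begin{equation}\label{eq:criterion}
(1-22\delta)(1-\kappa e_1)\ge22\delta\,\kappa^2e_2 .
\end{equation}

\textbf{Step 4: the two inequalities.} By Lemma \ref{lem:omega}(b), $1-\kappa_2e_1\ge6\delta-6\delta^2$. Also $\kappa_2^2e_2\le(\kappa_2e_1)^2/4\le\frac14$. Since $(1-22\delta)(6-6\delta)>5.5$, condition \eqref{eq:criterion} holds for $\kappa_2$. Therefore $(e_1',e_2')$ satisfies \eqref{eq:H2}.

If $e_2>0.11$, then $e_2'>0.088$ by \eqref{eq:lower}, and $(e_1',e_2')$ satisfies \eqref{eq:H1} by Lemma \ref{lem:omega}(a). If $e_2\le0.11$, then \eqref{eq:H2} gives $e_1<0.6651$, so $1-\kappa_1e_1>0.001$. On the other hand, $22\delta\kappa_1^2e_2<0.0006$. So \eqref{eq:criterion} holds for $\kappa_1$, and again $(e_1',e_2')$ satisfies \eqref{eq:H1}.
\end{proof}

\subsection{From $R$ to $L$}

\begin{lemma}\label{lem:RL}
Suppose that $p_{21}>0$, that both roots of $L_vp$ are at most $-a$, and that $\Lambda_vR_up>0$. Then $\Lambda_vL_up>0$.
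\end{lemma}

\begin{proof}
Put $\beta(u):=L_vp=p_{21}(u+A_1)(u+A_2)$, so that $A_1,A_2\ge a$, and put $\gamma(u):=\Lambda_vp$. Apply $\frac12D_0$ to $p$ in the variable $v$, and then substitute $2v-2a$ for $v$. The result is $\beta(u)v+\gamma(u)$, which is therefore real stable.

It follows that $\gamma/\beta$ has nonnegative imaginary part on the upper half-plane. This real rational function is bounded at infinity, so
\[
\frac{\gamma(u)}{\beta(u)}=\sigma-\frac{\omega_1}{u+A_1}-\frac{\omega_2}{u+A_2}
\qquad\text{with }\sigma\in\rr,\quad\omega_1,\omega_2\ge0 .
\]
Multiply by $\beta$ and compare the coefficients of $u$. Since $A_1+A_2\ge a+A_k$ for $k=1,2$, we get
\[
\rho:=\frac{L\gamma}{L\beta}=\sigma-\frac{\omega_1+\omega_2}{A_1+A_2}\ge\frac{\gamma(a)}{\beta(a)} .
\]
By \eqref{eq:R},
\[
0<R\gamma=\gamma(a)+\theta L\gamma\le\rho\,\big(\beta(a)+\theta L\beta\big).
\]
Both $\beta(a)$ and $L\beta$ are positive. Hence $\rho>0$ and $L\gamma>0$.
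\end{proof}

Lemma \ref{lem:RL} deduces a bound for $L_up$ from a bound for $L_vp$, and neither bound is known in advance. We obtain both together by a continuity argument.

\subsection{Proof of Theorem \ref{thm:two}}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Let $P_G(z)=\det(Z+G)^2$. A \emph{slice of $G$ at $j$} is a polynomial in $z_j$ obtained from $P_G$ by applying one of $E,R,L$ in each of the other variables. We prove two claims for all admissible $G$.
\begin{enumerate}
\item[(I)] Every slice that uses only $E$ and $R$ belongs to $\Omega$.
\item[(II)] Every slice that uses only $R$ and $L$ belongs to $\Omega'$.
\end{enumerate}
The proposition follows from (II). Indeed, the sum in question is $Lf$, where $f$ is a slice that uses only $L$.

We argue by induction on $n$. Note that the coefficient of $z_j^2$ in $P_G$ is the corresponding polynomial for the admissible matrix $G_{[n]\setminus\{j\}}$.

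\textbf{Proof of (I).} We use a second induction, on the number of $R$'s. If there are none, the slice is $\det(1+G)^2\,(1+\xi(z_j-1))^2$ with $\xi=((1+G)^{-1})_{jj}$, and Lemma \ref{lem:omega}(c) applies.

Otherwise choose $i\ne j$ at which $R$ is used. Let $p(u,v)$ be the polynomial obtained by leaving both $u=z_i$ and $v=z_j$ free. Then $E_up$ and $E_vp$ are slices with fewer $R$'s, and $[v^2]p$ is a slice of a smaller matrix. All three lie in $\Omega$. In particular $p\neq0$, so $p$ is real stable. By Lemma \ref{lem:ER}, our slice $R_up$ lies in $\Omega$.

\textbf{Proof of (II).} We use induction on the number of $L$'s, for all admissible matrices of size $n$ at once. If there are none, the claim follows from (I) and Lemma \ref{lem:omega}(d).

Otherwise choose $i\ne j$ at which $L$ is used. For $s\ge0$, let $p^s(u,v)$ be obtained from $P_{G+s}$ by leaving $u=z_i$ and $v=z_j$ free. By the two induction hypotheses, the polynomials
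\[
R_up^s,\qquad R_vp^s,\qquad[u^2]p^s,\qquad[v^2]p^s
\]
lie in $\Omega'$ for every $s\ge0$. In particular $p^s$ is real stable and $p^s_{12},p^s_{21}>0$. So $L_up^s$ and $L_vp^s$ are real rooted quadratics with positive leading coefficients. Both lie in $\Omega'$ exactly when $s$ belongs to
\[
\Sigma:=\{s\ge0:\ p^s_{11}>0,\quad p^s_{10}>a\,p^s_{11},\quad p^s_{01}>a\,p^s_{11}\}.
\]
This set is open in $[0,\infty)$.

We check that $\Sigma$ is not empty. We have $P_{G+s}(z)=P_G(z_1+s,\dots,z_n+s)$. As $s\to\infty$, the contribution of the top monomial $z_1^2\cdots z_n^2$ of $P_G$ dominates each coefficient $p^s_{kl}$. Therefore $p^s_{11}>0$ for large $s$, while $p^s_{10}/p^s_{11}$ and $p^s_{01}/p^s_{11}$ are asymptotic to $s/2$. So all large $s$ lie in $\Sigma$.

Finally, $\Sigma$ is closed. Let $s$ be a limit of points of $\Sigma$. By Lemma \ref{lem:omega}(d) and continuity of roots, all roots of $L_up^s$ and $L_vp^s$ are at most $-a$. Hence $p^s_{11}\ge2a\,p^s_{21}>0$. Lemma \ref{lem:RL} gives $p^s_{10}>a\,p^s_{11}$, and the same lemma with $u$ and $v$ exchanged gives $p^s_{01}>a\,p^s_{11}$.

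Thus $\Sigma=[0,\infty)$, and our slice $L_up^0$ lies in $\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $\alpha_0\in(\frac13,q)$. Choose $\eta\in(0,1)$ so small that $\frac{\alpha_0}{1-\eta}+\eta\le q$, and put $c=\eta^2$. Let $G=(1-c-K)/\eta$. Then $1+G\succ0$ and $(1+G)^{-1}=T(K)$, where
\[
T(z)=\frac{\eta}{\eta+1-c-z}.
\]
The function $T$ is positive and convex on $[0,1]$, so
\[
T(K)_{ii}\le K_{ii}\,T(1)+T(0)\le\frac{\alpha_0}{1-\eta}+\eta\le q .
\]
Hence $(x-K)/\eta$ is admissible for every $x\ge1-c$. By Proposition \ref{prop:positive}, the polynomial in Theorem \ref{thm:interlacing} has no root in $[1-c,\infty)$. That theorem provides the set $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the paving theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\|A\|=1$. The Halmos dilation
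\[
U=\begin{pmatrix}A&(1-AA^*)^{1/2}\\(1-A^*A)^{1/2}&-A^*\end{pmatrix}
\]
is unitary and has zero diagonal. It is Hermitian whenever $A$ is. A paving of $U$ restricts to a paving of $A$, so it suffices to pave $U$.

Fix $t\in(0,1]$ with $\frac13+C_0\sqrt t\le\alpha_0$, and put $d=(1+t)^2-1$. Theorem \ref{thm:extremal} gives three classes, or two in the Hermitian case. For each class $S$, the matrix $K=T_t(U_S^*U_S)$ satisfies the hypotheses of Theorem \ref{thm:two}. We use that theorem to split $S$ in two. This produces six blocks, or four in the Hermitian case.

Let $S'\subset S$ be one of these blocks, and let $v\in\cc^S$ be a unit vector supported on $S'$. By Jensen's inequality,
\[
\frac{d}{1+d-\|U_Sv\|^2}=T_t\big(\|U_Sv\|^2\big)\le\ip{Kv}{v}\le1-c .
\]
Therefore
\[
\|U_{S'}v\|^2\le\|U_Sv\|^2\le1+d-\frac d{1-c}\le1-cd .
\]
The theorem holds with $\varepsilon=cd/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
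\section{Examples}\label{sec:examples}

\begin{example}[Two blocks do not suffice]
For completeness we verify the bound $r_{\mathrm h}\ge3$ of \cite{CEKP07}. Let $P$ be the projection onto the span of $m$ characters of $\mathbb Z/(2m+1)\mathbb Z$, and put $A=P-\frac m{2m+1}$. This matrix is Hermitian, has zero diagonal, and has norm $\frac{m+1}{2m+1}$. In any partition into two sets, one set $S$ has more than $m$ elements. Then $P_S$ is singular, so
\[
\|A_S\|\ge\frac m{2m+1}=\frac m{m+1}\,\|A\|.
\]
The ratio tends to $1$ as $m\to\infty$.
\end{example}

\begin{example}[Three classes are needed in Theorem \ref{thm:extremal}]
Let $U$ be the matrix of a cyclic permutation of three elements. Every set $S$ with at least two elements contains an index $i$ together with its image. The $i$-th basis vector is then fixed by $U_S^*U_S$, so $\big(T_t(U_S^*U_S)\big)_{ii}=1$ for every $t$. Thus two classes do not suffice in Theorem \ref{thm:extremal} for general unitary matrices. This is why our argument gives six blocks, rather than four, outside the Hermitian case.
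\end{example}

\end{document}
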